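\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\G{\Gamma}
\def\Om{\Omega}
\def\al{\alpha}
\def\eps{\varepsilon}

\title{Parallel strands and solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All $(L,A,B)$-deformations of a real self-adjoint second order operator on a minimal planar lattice, whether Euclidean, hyperbolic or a tree, are found. They are generated by one flow for each pair of parallel zigzag strands, and are integrated by Pfaffians. Hierarchies of unbounded order exist on every Euclidean lattice and on no other. Regular hyperbolic tilings and the tri-valent tree carry no flows, but their subdivisions do.
\end{abstract}

Manakov's triples $\dot L=LA-BL$ \cite{M} deform an operator while preserving one level $L\psi=0$. Krichever and Novikov \cite{KN} looked for them in discrete hyperbolic geometry. They found one for operators of order four on the tri-valent tree $\G_3$, and reported that none had been found in order two. For self-adjoint second order operators on Euclidean lattices, Laplace transformations were studied in \cite{ND}, and particular flows on the square and triangular lattices were found in \cite{SND,SDN}. We know of no earlier classification of such flows, even on $\mathbb Z^2$. Here we determine which planar lattices carry flows and find all the flows. The closest antecedents of our criterion are the crystal operators and the electrical $R$-matrix that Lam and Pylyavskyy attach to parallel wires of a finite network \cite{LP1,LP2}. Our tools are harmonic continuation in medial graphs \cite{CIM,J,K}, the discrete Moutard transformation \cite{NS,D}, and Novikov's Wronskian \cite{N}. The forms in which we need them are proved below.

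Let $S$ be a closed oriented surface with finitely many punctures, possibly none, whose universal cover is a plane. Draw on $S$ a finite graph whose faces are discs or once-punctured discs, and let $\G$ be its preimage in the plane. Join the midpoints of consecutive edges of every face. The curves that go straight through each midpoint are the \emph{strands}, so each edge of $\G$ is a crossing of strands. We call $\G$ a \emph{lattice} if it is minimal: no strand is closed or crosses itself, and two strands cross at most once. Then $\G$ is a simple graph with all degrees at least three. It is \emph{Euclidean} if $S$ is the torus.

Distances are measured in $\G$. Two different strands are \emph{parallel} if their Hausdorff distance is finite. As shown below, such a pair $\al=\{s,s'\}$ bounds a strip. Its \emph{width} $|\al|$ is one plus the number of strands contained inside the strip.

An operator $A$ has \emph{range} $r$ if $A_{PQ}=0$ for $d(P,Q)>r$. We consider real operators
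\begin{equation}\label{L}
(L\psi)_P=\sum_{Q\sim P}a_{PQ}\psi_Q+w_P\psi_P,\qquad a_{PQ}=a_{QP}\ne0 .
\end{equation}
The coefficients need not be periodic, bounded, positive or generic. If $LA-BL$ is symmetric, it equals $LA'+A'^tL$ with $A'=(A-B^t)/2$. So it suffices to consider the equations
\begin{equation}\label{flow}
\dot L=LA+A^tL .
\end{equation}

\begin{theorem}
Let $L$ be any operator \eqref{L} on a lattice $\G$. To each pair $\al$ of parallel strands there corresponds an operator $A_\al$ such that the following holds. For an operator $A$ of finite range, $LA+A^tL$ has range one if and only if
\begin{equation}\label{main}
A=\lambda+XL+\sum_\al n_\al A_\al .
\end{equation}
Here $\lambda$ is diagonal, $X=-X^t$ has finite range, and the $n_\al$ are constants that vanish for large $|\al|$.

The constants $n_\al$ are unique, and vanish for $|\al|>p$, where $p$ depends only on $\G$ and the range of $A$. The range of $A_\al$, and the distance of its nonzero entries from the strip, are bounded in terms of $\G$ and $|\al|$.
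\end{theorem}

The term $\lambda$ generates a gauge transformation, and $XL$ does not move $L$. The operators $A_\al$ come from formula \eqref{A0} below.

In the simplest case there are no crossings inside the strip. It then contains a row of vertices $P_n$ of degree four, and $P_n,P_{n+1}$ have common neighbours $P_n^\pm$ on its two sides. Let $a_n^\pm$ and $b_n^\pm$ be the coefficients on the edges $P_nP_n^\pm$ and $P_{n+1}P_n^\pm$. Solve $\kappa_na_n^+a_n^-=\kappa_{n+1}b_n^+b_n^-$ and put
$$
(A\psi)_{P_n}=\kappa_n\sum_\pm\bigl(a_n^\pm\psi_{P_n^\pm}-b_{n-1}^\pm\psi_{P_{n-1}^\pm}\bigr),
$$
with $A\psi=0$ elsewhere. The products $\psi_{P_n^+}\psi_{P_n^-}$ cancel in the quadratic form $2(L\psi,A\psi)$, and \eqref{flow} becomes
\begin{equation}\label{ex}
\dot a_n^\pm=\kappa_nw_{P_n}a_n^\pm,\quad
\dot b_n^\pm=-\kappa_{n+1}w_{P_{n+1}}b_n^\pm,\quad
\dot w_{P_n^\pm}=2\kappa_n(a_n^\pm)^2-2\kappa_{n+1}(b_n^\pm)^2 .
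\end{equation}
For generic $L$ this changes the gauge invariant $(a_n^+)^2/(w_{P_n}w_{P_n^+})$. On $\mathbb Z^2$, summing over the diagonals of one direction gives the system of \cite{SND}.

\begin{corollary}
Consider $A$ modulo the terms $\lambda+XL$.

(i) On a Euclidean lattice, every $L$ has triples whose least possible range is arbitrarily large. On any other lattice, all triples of all $L$ reduce to a range depending only on $\G$.

(ii) On $\G_3$, and on every regular tiling $\{p,q\}$ of the Lobachevsky plane, all triples are gauge transformations.

(iii) For every odd $N\ge3$, each lattice in (ii) is quasi-isometric to a lattice on which every $L$ has $N(N-1)/2$ independent triples along each strand of the original lattice.
\end{corollary}

\begin{proof}
(i) The stabilizer of a strand $s$ in $\pi_1(S)$ is infinite cyclic, and there are finitely many orbits of strands. On the torus, all the infinitely many translates of $s$ are parallel. Otherwise $\pi_1(S)$ is free or a hyperbolic surface group. An element taking $s$ to a parallel strand commensurates the stabilizer of $s$ (see the next paragraph), so it lies in the maximal cyclic subgroup containing that stabilizer. Hence classes of parallel strands have bounded size.

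(ii) The tree $\G_3$ covers the theta graph on the sphere with three punctures. Its strands follow the paths that turn left and right alternately. Two such paths with two common edges have two consecutive common edges, and so coincide. Thus $\G_3$ is a lattice without parallel strands. For $\{p,q\}$, take a torsion-free group of orientation-preserving symmetries of finite index, and join the midpoints by geodesic segments. The half-turns about the midpoints show that the strands are complete geodesics. Different geodesics cross at most once and are at infinite Hausdorff distance.

(iii) Replace every strand by $N$ close copies. As $N$ is odd, the colouring of the regions by vertices and faces extends to the new regions. The result is a lattice on $S$ whose parallel classes have $N$ strands each. Formula \eqref{ex} applies to consecutive copies.
\end{proof}

We begin the proof of Theorem 1 with the geometry of strands. Suppose infinitely many vertices lie within a fixed distance of two different strands $s,k$. The segments of $k$ near $s$ fall into finitely many orbits of the stabilizer of $s$. So a nontrivial element of this stabilizer preserves $k$. Hence $s$ and $k$ are parallel, and they are disjoint, since one crossing would give infinitely many. The strip between them is compact modulo a common period. In particular:
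\begin{quote}
(P) A strand that meets the interior of the strip between two parallel strands either crosses both of them or is parallel to them.
\end{quote}
Each class of parallel strands is linearly ordered, with finitely many strands between any two. We choose a direction ``up'' in each class, including classes of one strand.

The strands cut the plane into \emph{cells}, one for each vertex and one for each face of $\G$. A \emph{gallery} is a path of cells in which consecutive cells share a side. A \emph{half-plane} is the set of cells on one side of a strand. Nonempty intersections of half-planes, and the whole plane, are \emph{convex}. The \emph{hull} of a set is the least convex set containing it.

A shortest gallery crosses no strand $k$ twice. Otherwise replace its part between two consecutive crossings of $k$ by a path along $k$. Every strand met by the new part separates its ends, and so was met by the old part; this shortens the gallery. Consequently convex sets are connected, different cells are separated by a strand, and finite sets have finite hulls.

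\begin{lemma}
Let $Z$ be a connected set of cells which contains the fourth cell at a crossing whenever it contains three. Then $Z$ is convex.
\end{lemma}

\begin{proof}
Fix $z\in Z$. Call a cell $x$ \emph{good} if some shortest gallery from $z$ to $x$ lies in $Z$. Call a strand $k$ a \emph{descent} of $x$ if it contains a side of $x$ and separates $x$ from $z$. Write $x^k$ for the cell across that side. We claim that $x^k$ is good if $x$ is good and $k$ is a descent.

Use induction on the distance from $z$. There is a descent $m$ with $x^m$ good. Suppose first that $k$ and $m$ meet at a corner of $x$. Then $(x^m)^k$ is good by induction. So $x^k$ lies in $Z$ and is good.

In general, different descents $k,m$ cross at a point $o$, because $z$ lies beyond both. If $o$ is not a corner of $x$, follow $k$ from $x$ towards $o$ to its first crossing, with a strand $l$. This is a corner of $x$. The strand $l$ separates $x$ from $o$, so it also crosses $m$ between $x$ and $o$. It therefore misses the quadrant beyond $k$ and $m$, and is a descent. Its crossing with $m$ is closer to $x$ than $o$ is. Repeating this, we join $k$ to $m$ by a chain of descents meeting at corners of $x$. The claim follows from the first case.

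By the claim and connectedness, all cells of $Z$ are good, for every choice of $z$. So if $x\in Z$ and $x^k\notin Z$, then all of $Z$ lies on one side of $k$. The intersection of these half-planes is connected, and hence equals $Z$.
\end{proof}

A \emph{four-point system} imposes at every crossing one homogeneous linear equation on the values at the four cells, with all four coefficients nonzero. On a convex set $W$ we impose the equations whose four cells lie in $W$. Let $n(W)$ be the number of strands that separate two cells of $W$.

\begin{lemma}
For any four-point system:

(a) A solution that vanishes on a connected set vanishes on its hull.

(b) On a finite convex set $W$ the equations are independent, and the solution space has dimension $n(W)+1$. Every solution on $W$ extends to the plane, with any prescribed value at one given cell adjacent to $W$.

(c) For each half-plane $K$ there is a solution $e_K$ that vanishes on $K$ and at no cell adjacent to $K$.

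(d) For any such choice of the $e_K$, a solution vanishing on a convex set $W$ agrees on any finite set with a finite combination of the $e_K$, $K\supset W$.
\end{lemma}

\begin{proof}
(a) Apply Lemma 1 to a component of the zero set. This also works for solutions on a convex set, and over any ring in which the coefficients are invertible.

(b) Let $y$ be adjacent to $W$, and let $W'$ be the hull of $W\cup\{y\}$. Then $n(W')=n(W)+1$. By (a), the map $F\mapsto(F|_W,F(y))$ is injective on solutions on $W'$. Every finite convex set is reached from one cell by such steps. So the dimension is at most $n(W)+1$.

Let $W$ have $N_0$ cells, $N_1$ adjacent pairs and $N_2$ crossings. A half-plane containing a closed curve contains everything the curve encloses. Thus $W$ has no holes, and $N_0-N_1+N_2=1$. A strand that cuts $W$ and has $j$ crossings in it separates at least $j+1$ adjacent pairs. Hence $N_1\ge n(W)+2N_2$, and $N_0-N_2\ge n(W)+1$.

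It follows that the dimension equals both $n(W)+1$ and $N_0-N_2$. So the equations are independent and the maps above are bijective. Exhausting the plane by such steps gives the extension.

(c) Fix $y$ adjacent to $K$. For every large finite convex $W$, part (b) gives a solution on $W$ that is $0$ on $W\cap K$ and $1$ at $y$. These solutions form nonempty affine spaces of finite dimension. Their images under restriction to a fixed $W$ stabilize, so their inverse limit is nonempty. If the resulting solution vanished at one cell adjacent to $K$, the equations along the strand would make it vanish at $y$.

(d) Use induction on the number of strands separating $W$ from some cell of the finite set $E$. If $E\not\subset W$, a shortest gallery from a cell of $W$ to a cell of $E\setminus W$ leaves $W$ across such a strand, into a cell $y$. This strand bounds a half-plane $K\supset W$. Subtract a multiple of $e_K$ to get a zero at $y$. By (a), we may now replace $W$ by the hull of $W\cup\{y\}$.
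\end{proof}

\begin{lemma}
If $h\ne0$ has finite support, then $Lh$ is nonzero at two or more vertices. The equation $L\varphi=0$ has a solution without zeros.
\end{lemma}

\begin{proof}
Let $E$ be the set of crossings given by the edges meeting $\operatorname{supp}h$. At least two cells belong to exactly one crossing of $E$. Otherwise we could choose a four-point system in which the sum of the equations of $E$ involves at most one cell, contrary to Lemma 2(b). A vertex of $\operatorname{supp}h$, or a face at such a vertex, belongs to at least two crossings of $E$. So our two cells are vertices outside $\operatorname{supp}h$ with exactly one neighbour in it. There $Lh\ne0$.

In particular $\delta_P$ is not of the form $Lh$. By duality, some solution is nonzero at $P$. Now apply Baire's theorem to the Fr\'echet space of solutions.
\end{proof}

Replace $L$ by $\varphi L\varphi$ and $A$ by $\varphi^{-1}A\varphi$. From now on
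$$
(L\psi)_P=\sum_{Q\sim P}c_{PQ}(\psi_Q-\psi_P),\qquad c_{PQ}\ne0 .
$$
Every solution $\psi$ extends to the faces, uniquely up to an additive constant there, as a solution $F$ of the four-point system
\begin{equation}\label{CR}
F(f')-F(f)=c_{PQ}\bigl(F(Q)-F(P)\bigr).
\end{equation}
Here $f$ and $f'$ lie to the right and to the left of the edge from $P$ to $Q$. We call solutions of \eqref{CR} \emph{holomorphic}. Operators act on their restrictions to the vertices, which solve $L\psi=0$.

If $\psi$ vanishes at the vertices of a half-plane $K$, then $F$ is constant on the faces of $K$. Indeed, one can go around a vertex of $K$ from any face in $K$ to any other, crossing only edges with both ends in $K$.

\begin{lemma}
An operator $Y$ of range $r$ that kills all solutions of $L\psi=0$ equals $XL$. The range of $X$ is bounded in terms of $\G$ and $r$, and $X$ has a zero row wherever $Y$ has. If $r=1$, then $X$ is diagonal.
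\end{lemma}

\begin{proof}
Let $W$ be the hull of the ball of radius $r$ about $P$. Since $W$ has no holes, a function with $L\psi=0$ at the vertices of $W$ extends to a solution of \eqref{CR} on $W$. By Lemma 2(b), it agrees on $W$ with a global solution. So row $P$ of $Y$ is a combination of the rows of $L$ at the vertices of $W$. There are finitely many such hulls up to deck transformations.

For $r=1$, consider the cells of $P$, of its $d$ neighbours, and of its $d$ faces. Their hull has $n=d$. By Lemma 2(a,b), the restrictions of holomorphic functions to these cells form a space of dimension $d+1$. Their restrictions to the $d+1$ vertices thus form a space of dimension $d$. The only relation is $(L\psi)_P=0$.
\end{proof}

For holomorphic $F,G$ there is a \emph{potential} $\Om(F,G)$ on the cells, unique up to a constant, with
$$
\Om(F,G)(y)-\Om(F,G)(x)=F(x)G(y)-F(y)G(x)
$$
for adjacent $x,y$. Indeed, by \eqref{CR}, both routes around a crossing give
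\begin{equation}\label{W}
\Om(F,G)(f')-\Om(F,G)(f)=c_{PQ}\bigl(F(P)G(Q)-F(Q)G(P)\bigr).
\end{equation}
The next lemma is a form of the vectorial Moutard transformation \cite{NS,D}.

\begin{lemma}
Let $\theta$ be a finite column of holomorphic functions, $\Om$ a skew matrix of their potentials, and $T$ a constant skew matrix. Put $D=1-\Om T$. Let $\tau$ be the Pfaffian square root of $\det D$, the polynomial equal to $1$ at $T=0$. If $\tau$ has no zeros, then $\theta'=D^{-1}\theta$ is holomorphic for the coefficients
\begin{equation}\label{c}
c'_{PQ}=c_{PQ}\,\frac{\tau_P\tau_Q}{\tau_f\tau_{f'}} .
\end{equation}
The matrix $\Om'=D^{-1}\Om$ is a matrix of potentials of $\theta'$, and for any two cells $x,y$
\begin{equation}\label{Om}
D_x(\Om'_y-\Om'_x)D_y^t=\Om_y-\Om_x,\qquad
\frac{\partial\log\tau}{\partial T_{ab}}=\Om'_{ab}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{Om} follows from $\Om'=D^{-1}\Om=\Om(D^t)^{-1}$. The second follows by differentiating $\log\det D$, with $T_{ba}=-T_{ab}$.

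The matrix $M=TD_x^{-1}$ is skew. If $\Om_y-\Om_x=uv^t-vu^t$, then
$$
D_yD_x^{-1}=1-(uv^t-vu^t)M .
$$
This matrix multiplies $u$ and $v$ by $\rho=1+u^tMv$, and has determinant $\rho^2$. Hence $\rho=\tau_y/\tau_x$.

For adjacent cells take $u=\theta_x$, $v=\theta_y$. We get $D_x^{-1}\theta_y=\rho\theta'_y$ and $D_y^{-1}\theta_x=\rho^{-1}\theta'_x$. With \eqref{Om}, this gives $\Om'_y-\Om'_x=\theta'_x\theta_y'^{\,t}-\theta'_y\theta_x'^{\,t}$.

At a crossing take $x=f$ and write $\rho_y=\tau_y/\tau_f$. By \eqref{W}, for $y=f'$ we may take $u=c\theta_P$, $v=\theta_Q$, where $c=c_{PQ}$. So $D_{f'}D_f^{-1}$ multiplies $\theta_P$ and $\theta_Q$ by $\rho_{f'}$. It sends $\theta_f$ to $\theta_f+c(\rho_Q-1)\theta_P-c(\rho_P-1)\theta_Q$. It therefore sends
$$
\theta_f+\frac{c}{\rho_{f'}}(\rho_P\theta_Q-\rho_Q\theta_P)
=D_f\bigl(\theta'_f+c'(\theta'_Q-\theta'_P)\bigr)
$$
to $\theta_f+c(\theta_Q-\theta_P)=\theta_{f'}$. This is \eqref{CR} for $\theta'$ and $c'$.
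\end{proof}

The potential $\Om(e_K,e_{K'})$ is constant on $K$ and on $K'$. Let $\langle e_K,e_{K'}\rangle$ be its value on $K'$ minus its value on $K$. This pairing is symmetric, and vanishes if $K$ meets $K'$. For the complementary half-plane $K'=K^c$ it equals $-e_K(y)e_{K^c}(x)\ne0$, where $x\in K$ and $y\in K^c$ are adjacent. We can choose the $e_K$ so that
\begin{equation}\label{norm}
\langle e_K,e_{K^c}\rangle=1,\qquad \langle e_K,e_{K'}\rangle=0\quad(K'\ne K^c).
\end{equation}
To do so, first rescale to get the first condition. Then $b(K,H)=\langle e_K,e_{H^c}\rangle$ is a unitriangular matrix for the inclusion order on half-planes, whose intervals are finite. It satisfies $b(K,H)=b(H^c,K^c)$, and so does $u=b^{-1/2}$, defined by the binomial series. Replace $e_K$ by $\sum_{H\supset K}u(K,H)e_H$. This sum is finite at each cell, and does not change the values on $K$ or next to $K$. The new pairing matrix is $ubu=1$.

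Write $s^-$ and $s^+$ for the half-planes below and above a strand $s$. Put
$$
e_s=e_{s^-},\qquad g_s=e_{s^+}.
$$
Thus $e_s$ lives above $s$, and $g_s$ lives below $s$.

Call an operator $A$ of finite range \emph{admissible} if there is a symmetric $V$ of range one such that $V-LA$ kills all solutions. By Lemma 4 and the symmetry of $V$,
\begin{equation}\label{AC}
V=LA+C^tL=LC+A^tL
\end{equation}
for some $C$ of finite range, which is then admissible too. For a half-plane $K$, let $K=K_0\supset K_1\supset\cdots$ be the half-planes inside it bounded by the successive strands parallel to its boundary. This list may consist of $K_0$ alone.

\begin{lemma}
Let $A$ be admissible of range $r$. Then $Ae_K$ vanishes on some $K_j$ with $j\le p(\G,r)$. If the least such $j$ is positive, then $Ae_K$ vanishes at no vertex adjacent to $K_j$.
\end{lemma}

\begin{proof}
Subtracting a diagonal operator from $A$ does not change $Ae_K$ on $K$. So we may assume that $A$, and hence $V$, kills constants. Over $\mathbb R[\eps]/(\eps^2)$, the operator $L+\eps V$ then has the same form as $L$, with invertible edge coefficients. The function $\psi=e_K-\eps Ae_K$ is its solution. Let $F$ be a holomorphic extension of $\psi$.

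Let $s$ be the boundary of $K$, and let $\gamma$ generate its stabilizer. The side $K$ of $s$, modulo $\gamma$, is a half-open annulus. Choose a compact collar of its boundary that contains the cells of all vertices within distance $r+1$ of $K^c$. Let $Z$ be the set of cells of $K$ meeting the preimage of the complement of the collar. This set is connected, and $\psi$ vanishes at its vertices and their neighbours. So we can normalize $F$ to vanish on $Z$. By Lemma 2(a), $F$ vanishes on the hull of $Z$.

Suppose a strand $k$ separates $Z$ from a cell of $K$. Then $k$ has a ray in $K$. The vertices along this ray on the side opposite to $Z$ lie over the collar, at bounded distance from $s$. So $k$ is parallel to $s$. As $Z$ is not contained in the strip between them, it lies on the far side of $k$. Hence the hull of $Z$ is some $K_j$. This $j$ depends only on the collar, and there are finitely many orbits of half-planes. This proves the first assertion.

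Now let $j\ge1$, and suppose $\psi$ vanishes on $K_j$ and at an adjacent vertex $P$. After normalization, $F$ vanishes on $K_j\cup\{P\}$. By (P), the hull of this set is $K_{j-1}$. So $j$ is not the least possible.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{Invariants.} For each parallel class fix a strand $m$ crossing it, oriented upwards. If $\psi$ vanishes below some strand of the class and $\phi$ vanishes above some strand of it, put
$$
[\psi,\phi]=\sum c_{PQ}(\psi_P\phi_Q-\psi_Q\phi_P).
$$
The sum is over the edges crossed by $m$, with $P$ on the left of $m$. It is finite. Summing \eqref{W} along $m$ gives $[e_s,g_k]=\langle e_s,g_k\rangle=\delta_{sk}$ for $s,k$ in the class.

For admissible $A$ and $\al=\{s,s'\}$ with $s$ below $s'$, define
$$
n_\al(A)=-[Ae_{s'},g_s],\qquad n'_\al(A)=[e_{s'},Ag_s].
$$
No edge is crossed by two parallel strands. Therefore these numbers depend only on the values of $Ae_{s'}$ below $s'$ and of $Ag_s$ above $s$. They vanish for $A=\lambda+XL$. By Lemma 6, they vanish for $|\al|>p$.

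Conversely, \emph{if all $n_\al(A)$ and $n'_\al(A)$ vanish, then $A=\lambda+XL$.} Suppose the least $j$ in Lemma 6 is positive for some $K$, and let $\al$ consist of the boundaries of $K$ and $K_j$. The bracket of $Ae_K$ with $e_{K_j^c}$ has a single term, at the crossing of $m$ with the boundary of $K_j$. Both factors in this term are nonzero, so one of the invariants is nonzero. Hence $Ae_K$ vanishes on $K$ for every $K$. By Lemma 2(d) with $W=\{P\}$, every solution with $\psi_P=0$ has $(A\psi)_P=0$. So $A$ acts on solutions as a diagonal operator $\lambda$, and Lemma 4 applies.

Next, for $A$ and $C$ as in \eqref{AC},
\begin{equation}\label{dual}
n_\al(C)=n'_\al(A),\qquad n_\al(A)=n'_\al(C).
\end{equation}
Let $\chi$ be multiplication by the indicator of the left side of $m$, and write $\delta Y=\chi Y-Y\chi$. Then $[\psi,\phi]=(\psi,(\delta L)\phi)$, and
$$
\delta V=(\delta L)A+L\,\delta A+(\delta C^t)L+C^t\delta L .
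$$
Take the matrix element between $\psi=e_{s'}$ and $\phi=g_s$. All sums are finite, since only vertices near both $m$ and $s$ contribute. The left side is zero, because the two supports are disjoint and not adjacent. The two middle terms on the right are zero, because $L\psi=L\phi=0$. Thus $[\psi,A\phi]+[C\psi,\phi]=0$. This is the first equality in \eqref{dual}; exchanging $A$ and $C$ gives the second.

\emph{Construction.} For $\al=\{s,s'\}$ as above and holomorphic $F$, put
\begin{equation}\label{A0}
A^0_\al F=g_{s'}\,\Om(e_s,F)-e_s\,\Om(g_{s'},F).
\end{equation}
The first potential is chosen to vanish below $s$, and the second above $s'$. Then $A^0_\al F$ vanishes outside the strip.

If $F$ is $1$ on faces and $0$ on vertices, the two potentials are $0$ on faces, and equal $-e_s$ and $-g_{s'}$ on vertices. So \eqref{A0} vanishes for this $F$. In general, therefore, it depends only on the restriction $\psi$ of $F$ to the vertices.

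At a vertex of the strip, compute the potentials along two fixed galleries leading to its two sides. Express the differences of $F$ between their faces through $\psi$, by going around their vertices. Choose the galleries equivariantly under the deck group. This defines an operator $A_\al^0$ on all functions of vertices, with range bounded in terms of $\G$ and $|\al|$.

Apply Lemma 5 to $\theta=(e_s,g_{s'},F)^t$, with $T_{12}=-T_{21}=t$ and the other entries zero. To first order in $t$, the function $F-tA^0_\al F$ is holomorphic for $c+t\dot c$, where
\begin{equation}\label{V}
\dot c_{PQ}=c_{PQ}(\omega_P+\omega_Q-\omega_f-\omega_{f'}),\qquad \omega=\Om(e_s,g_{s'}).
\end{equation}
So $A^0_\al$ is admissible, and its $V=V_\al$ is the variation of $L$ given by \eqref{V}. This variation is supported near the strip. Take $C^0_\al$ as in \eqref{AC} and put
$$
A_\al=\tfrac12(A^0_\al+C^0_\al).
$$
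Then $V_\al=LA_\al+A_\al^tL$. Lemma 4 gives the stated bounds on $A_\al$. So the sum \eqref{main} is locally finite, and every operator of that form has the required property.

On a half-plane $K$ we have
$$
A_\al^0e_K=\langle e_s,e_K\rangle g_{s'}-\langle g_{s'},e_K\rangle e_s .
$$
By \eqref{norm}, this is $-e_s$ for $e_K=e_{s'}$, it is $g_{s'}$ for $e_K=g_s$, and it is zero otherwise. Hence $n_\beta(A^0_\al)=n'_\beta(A^0_\al)=\delta_{\al\beta}$. By \eqref{dual}, the same holds for $A_\al$.

The invariants of a sum \eqref{main} can be computed term by term, since by Lemma 6 each involves a fixed finite set of edges. So its coefficients are the numbers $n_\al(A)$. This proves uniqueness and the bound $p$.

\emph{Completeness.} Let $LA+A^tL$ have range one. Then $A$ is admissible with $C=A$, so $n_\al(A)=n'_\al(A)$ by \eqref{dual}. All invariants of $A-\sum n_\al(A)A_\al$ vanish, and so this operator equals $\lambda+XL$.

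It remains to show that $X$ is skew. The operator $L(X+X^t)L$ has range one and kills solutions. By Lemma 4 it equals $\mu L$ with $\mu$ diagonal. By Lemma 3 we may cancel $L$ on the right, which gives $L(X+X^t)=\mu$. Lemma 3, applied to the columns, now gives $X+X^t=0$.
\end{proof}

{\bf Remark 1.} The coefficients of $A_\al$ depend on $L$ non-locally, through $e_s$ and $g_{s'}$. In \eqref{ex} they are obtained by integrating a multiplicative cocycle along the strip. A cocycle plays the same role in the fourth order system of \cite{KN}.

\medskip

All these flows can be integrated together. Let $\Om_{KK'}$ be the potential of $(e_K,e_{K'})$ that vanishes on $K\cup K'$. By \eqref{norm} it exists unless $\{K,K'\}=\{s^-,s^+\}$; in that case take the potential that vanishes on $s^-$. The matrix $\Om$ is skew. Introduce a time $t_{ss'}$ for each pair of parallel strands, with $s$ below $s'$. Let $T$ be the skew matrix with $T_{s^-,s'^+}=t_{ss'}$ and no other independent entries. On a Euclidean lattice, assume that only finitely many times are nonzero.

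\begin{theorem}
The function $\tau=\sqrt{\det(1-\Om T)}$ is well defined. On a non-Euclidean lattice, its value at each cell is a polynomial in a bounded number of the times. Let $L(t)$ have the coefficients
$$
c_{PQ}(t)=c_{PQ}\,\frac{\tau_P\tau_Q}{\tau_f\tau_{f'}} .
$$
Then $L(0)=L$, and for every $t$ at which $\tau$ has no zeros,
\begin{equation}\label{hier}
\Bigl(\frac{\partial}{\partial t_{ss'}}+\sum_{s''\ \mathrm{above}\ s'}t_{s's''}\frac{\partial}{\partial t_{ss''}}\Bigr)L(t)
=L(t)A_{ss'}(t)+A_{ss'}(t)^tL(t).
\end{equation}
Here the $A_{ss'}(t)$ are the operators of Theorem 1 for $L(t)$, built from a suitable family satisfying \eqref{norm}.
\end{theorem}

The system \eqref{hier} is triangular. So the commuting flows $\partial/\partial t_{ss'}$ are $(L,A,B)$-triples, and at every such $t$ they generate all deformations \eqref{flow} of $L(t)$ up to gauge.

\begin{proof}
Apply Lemma 5 to $\theta=(e_K)$. If finitely many times occur, only finite matrices are needed.

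In the non-Euclidean case all classes are finite, and a cell $x$ lies between strands of boundedly many classes. We show that deleting the indices of any other class changes neither $\tau_x$ nor the remaining entries of $\theta'_x$ and $\Om'_x$. Expand $\log\tau_x$, $\theta'_x$ and $\Om'_x$ in powers of $T$, and take a term with a factor $t_{ss'}$ from that class.

If $x$ is below the class, the neighbouring factor with index $s^-$ is an entry of $\Om_x$ or $\theta_x$, and it is zero. If $x$ is above the class, choose the factor with the highest $s'$. The neighbouring factor with index $s'^+$ is zero unless it is the entry of $\Om_x$ joining $s'^+$ to $s'^-$. That entry would have to be followed by some $t_{s's''}$ with a higher $s''$, which is impossible. So the term vanishes in both cases. Thus all our objects are defined, and Lemma 5 can be used on any finite set of cells.

Row $K$ of $D=1-\Om T$ is constant on $K$. Let $e'_K$ be the product of this constant row with $\theta'$. It is holomorphic for $c(t)$, and on $K$ it equals $e_K=0$. By \eqref{Om} with $x\in K$ and $y\in K'$, the $e'_K$ satisfy \eqref{norm}. In particular, $e'_K$ has no zeros next to $K$. So these functions may be used in Theorem 1 for $L(t)$.

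Row $s^-$ of $\Om$ vanishes on $s^-$. On $s'^+$, row $s'^+$ has the single nonzero entry $-1$, in column $s'^-$. Therefore
$$
e'_s=\theta'_{s^-},\qquad g'_{s'}=\theta'_{s'^+}+\sum_{s''}t_{s's''}\theta'_{s''^+}.
$$
By \eqref{Om}, the vector field in \eqref{hier} takes $\log\tau$ to a potential of $(e'_s,g'_{s'})$. So its action on $c(t)$ is \eqref{V}, which proves \eqref{hier}.
\end{proof}

Without parallel strands there are no discrete symmetries either.

\begin{theorem}
Let $\G$ have no parallel strands, and let $L,\widetilde L$ be operators \eqref{L} on $\G$. If $\widetilde LU=BL$ with $U,B$ of finite range, then $U=\lambda+XL$, with $\lambda$ diagonal and $X$ of finite range. If $U$ maps $\ker L$ onto $\ker\widetilde L$, then $\lambda$ has no zeros and $\lambda\widetilde L\lambda$ is a constant multiple of $L$.
\end{theorem}

\begin{proof}
By Lemma 3 we may assume that both operators kill constants. The function $Ue_K$ solves $\widetilde L\psi=0$, and vanishes at the vertices of $K$ far from $K^c$. The collar argument of Lemma 6, applied to $\widetilde L$, shows that it vanishes on $K$. Lemmas 2(d) and 4 give $U=\lambda+XL$.

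If $U$ is onto, then $\lambda$ has no zeros, since $\widetilde L$ has a solution without zeros. By Lemma 4, $\lambda\widetilde L\lambda=\mu L$ with $\mu$ diagonal. Symmetry forces $\mu$ to be constant.
\end{proof}

{\bf Remark 2.} Theorem 3 applies to $\G_3$ and to all regular hyperbolic tilings. On these lattices, a nontrivial Laplace type transformation between operators \eqref{L} must change the graph, as the star--triangle transformation does. Our results concern second order operators and auxiliary operators of finite range. They say nothing about deformations with $A$ of infinite range, and the rational solutions of Theorem 2 may have poles.

\begin{thebibliography}{99}

\bibitem{KN} I.~M.~Krichever, S.~P.~Novikov, Trivalent graphs and solitons, Russian Math. Surveys 54 (1999), 1248--1249.

\bibitem{M} S.~V.~Manakov, The method of the inverse scattering problem and two-dimensional evolution equations, Uspekhi Mat. Nauk 31:5 (1976), 245--246.

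\bibitem{ND} S.~P.~Novikov, I.~A.~Dynnikov, Discrete spectral symmetries of low-dimensional differential operators and difference operators on regular lattices and two-dimensional manifolds, Russian Math. Surveys 52 (1997), 1057--1116.

\bibitem{SND} P.~M.~Santini, M.~Nieszporski, A.~Doliwa, An integrable generalization of the Toda law to the square lattice, Phys. Rev. E 70 (2004); arXiv:nlin/0409050.

\bibitem{SDN} P.~M.~Santini, A.~Doliwa, M.~Nieszporski, Integrable dynamics of Toda-type on the square and triangular lattices, arXiv:0710.5543.

\bibitem{LP1} T.~Lam, P.~Pylyavskyy, Crystals and total positivity on orientable surfaces, arXiv:1008.1949.

\bibitem{LP2} T.~Lam, P.~Pylyavskyy, Inverse problem in cylindrical electrical networks, arXiv:1104.4998.

\bibitem{CIM} E.~B.~Curtis, D.~Ingerman, J.~A.~Morrow, Circular planar graphs and resistor networks, Linear Algebra Appl. 283 (1998), 115--150.

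\bibitem{J} W.~Johnson, Circular planar resistor networks with nonlinear and signed conductors, arXiv:1203.4045.

\bibitem{K} R.~Kenyon, The Laplacian on planar graphs and graphs on surfaces, arXiv:1203.1256.

\bibitem{NS} J.~J.~C.~Nimmo, W.~K.~Schief, Superposition principles associated with the Moutard transformation: an integrable discretization of a $(2+1)$-dimensional sine-Gordon system, Proc. R. Soc. Lond. A 453 (1997), 255--279.

\bibitem{D} A.~Doliwa, The B-quadrilateral lattice, its transformations and the algebro-geometric construction, J. Geom. Phys. 57 (2007), 1171--1192.

\bibitem{N} S.~P.~Novikov, The Schr\"odinger operator on graphs and topology, Russian Math. Surveys 52 (1997), 1320--1321.

\end{thebibliography}

\end{document}
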